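\documentclass[10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[]

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\AF}{\mathbb{A}_{\bF}}
\newcommand{\AEE}{\mathbb{A}_{\bE}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\mm}{\mathfrak{m}}
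\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Cc}{C^\infty_{\mathrm{c}}}
\newcommand{\Greg}{G_{\mathrm{reg}}}
\newcommand{\wt}{\widetilde}
\newcommand{\point}[1]{\smallskip\noindent$\bullet$ \textbf{#1}}

\title{Automorphic induction for unitary representations\\
and the residual spectrum: a local proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Fatou et Lemaire ont \'etendu l'induction automorphe cyclique aux
repr\'esentations unitaires et au spectre discret, gr\^ace \`a la formule des
traces tordue stabilis\'ee. Nous d\'eduisons leurs th\'eor\`emes, image et
fibres comprises, des cas temp\'er\'e et cuspidal, par une courte r\'ecurrence
dans un anneau de polyn\^omes.
\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
Fatou and Lemaire extended cyclic automorphic induction, defined by a twisted
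character identity, to the unitary dual and to the discrete automorphic
spectrum of $\GL_m$. Their proof uses the stabilized twisted trace formula.
We deduce their theorems, including the image and the fibres, from the
tempered and cuspidal cases by a short local induction. It compares the ends
of complementary series over the two fields, and the one unknown scalar is
determined by divisibility in a polynomial ring.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Automorphic induction: what is known.}
Consider a local field $F$ of characteristic zero and a character $\kappa$ of
$F^\times$ of finite order $d$. Class field theory attaches to $\kappa$ a
cyclic extension $E/F$ of degree $d$. An irreducible representation $\pi$ of
$\GL_{md}(F)$ is a \emph{$\kappa$-lift} of an irreducible representation $\tau$
of $\GL_m(E)$ when its $\kappa$-twisted character is a non-zero multiple of the
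transfer of the character of $\tau$. Generic unitary representations have
$\kappa$-lifts, by Henniart--Herb \cite{HH} for $p$-adic $F$ and by Henniart
\cite{H1} for archimedean $F$. Over number fields, Henniart \cite{H2} lifted
the cuspidal representations, starting from the work of Arthur--Clozel
\cite{AC}.

Fatou and Lemaire \cite{FL} extended these results to all irreducible unitary
representations and to all discrete automorphic representations. Their method,
which comes from the work of Badulescu--Henniart \cite{BH} on base change, is
global. They realize a Speh representation as a component of a residual
representation, and isolate the latter in an identity of discrete spectra
derived from the stabilization of the twisted trace formula. We know of no
other proof.

\subsection{Description of the results.}
We give a new proof of the local and global theorems of \cite{FL}, namely the
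statements 6.1.3, 6.1.4, 6.2.5 and 6.2.7 there. Archimedean fields are included,
as are the images and the fibres of the lifting maps. The complements of
\cite{FL} on elliptic representations and on base change are separate matters
and are not discussed.

Like \cite{FL}, we take as known the tempered and cuspidal cases (whose proofs
do use trace formulas) and the classifications of the unitary dual and of the
discrete spectrum. From there on we need no trace formula, no fundamental
lemma, no transfer of functions near singular elements, no globalization and no
computation with Eisenstein series. Two published local results take their
place. One is the composition series at the end of a complementary series
(Theorem~\ref{ends}), which involves neither $\kappa$ nor a field extension.
The other is the fact that the constant in the \emph{tempered} character
identity does not depend on the representation (Theorem~\ref{tempered}(iii)).

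\subsection{On the proof.}
The twisted characters over $F$ form a polynomial ring, and transfer is a ring
homomorphism $T$ into it. The problem is to show that $T$ sends the Speh
representation $u_q=u(\delta,q)$ to the twisted character $[\pi_q]$ of a single
irreducible representation. Over $E$, the product
$\nu^{1/2}u_q\times\nu^{-1/2}u_q$ has two constituents. The corresponding
product over $F$ may have many, but exactly two of them are $\kappa$-stable:
$\pi_{q+1}\times\pi_{q-1}$ and another one, $Z$. By induction on $q$ this gives
\[
[\pi_{q-1}]\,\bigl(T(u_{q+1})-a[\pi_{q+1}]\bigr)=(b-1)\,[Z],
\]
where the scalars $a,b$ describe the action of an intertwining operator on the
two constituents. For $q\geq2$ the polynomial $[\pi_{q-1}]$ does not divide
$[Z]$, so $b=1$. For $q=1$ the constituent $Z$ is generic, and its Whittaker
functional shows that $b=1$. The remaining statements, local and global, then
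follow from the classifications.

\subsection{Origin of the ideas.}
Tadi\'c \cite{T3} computed the Jacquet--Langlands transfer of Speh
representations by applying a ring homomorphism to a character formula; see
\cite{BR} for archimedean fields. Chenevier and Renard \cite{CR} recognized the
formula for the ends of complementary series as Lewis Carroll's determinant
identity. The argument closest to ours is Badulescu's proof of Tadi\'c's
character formula \cite[Theorem 2]{Ba}. It also proceeds by induction on $q$,
subtracts two such identities, and exploits divisibility by $u(\delta,q-1)$.
What is added here is the use of that device for $\kappa$-twisted characters,
where it determines the scalar $b$. A comparable problem of signs, for the
outer automorphism of $\GL_n$, is studied in \cite{MW2}. Automorphic induction
of ladder representations is studied in \cite{MS} at the level of Langlands
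data.

\subsection{Organization of the article.}
Section~\ref{local} states the local results that we quote and constructs $T$,
for $p$-adic and archimedean fields together. Section~\ref{algebra} treats
cyclic algebras. The theorems are stated in Section~\ref{statements} and proved
in Section~\ref{proofs}; the main step is \ref{main}.

\subsection{Notation.}\label{notation}
All fields have characteristic zero. Representations over a local field are
complex, smooth and of finite length. In the archimedean case they are
admissible Fr\'echet representations of moderate growth, and linear maps are
continuous. A unitary representation is identified with its smooth vectors. We
write $\deg\pi=n$ for a representation of $\GL_n$, $\times$ for normalized
parabolic induction, and $\chi\pi$ for $(\chi\circ\det)\otimes\pi$. The
normalized absolute value is denoted by $\nu$, so that $\nu(z)=z\bar z$ on
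$\CC$ and $\nu_E=\nu_F\circ\mathrm{N}_{E/F}$.

Put $\Gamma=\mathrm{Gal}(E/F)$. For $\tau$ irreducible over $E$, let $r(\tau)$
be the order of the stabilizer of its class in $\Gamma$. For $\pi$ irreducible
over $F$, let $x(\pi)$ be the number of classes $\kappa^i\pi$, and put
\[
\wt\pi=\pi\times\kappa\pi\times\cdots\times\kappa^{x(\pi)-1}\pi .
\]
We call $\pi$ \emph{$\kappa$-stable} if $x(\pi)=1$. The same notation is used
for a cyclic extension $\bE/\bF$ of number fields of degree $d$, with $\kappa$
replaced by an id\`ele class character $\KK$ defining $\bE$.

\section{The local theory}\label{local}

\subsection{Classifications (reminders).}\label{classif}
Let $K$ be a local field. Let $R_K$ be the sum of the complexified Grothendieck
groups of the $\GL_n(K)$, $n\geq0$. It is a commutative ring under $\times$.

\point{Langlands classification.}
Let $\DD_K$ be the set of classes of irreducible essentially square-integrable
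representations of the $\GL_n(K)$, $n\geq1$. For $\delta\in\DD_K$, let
$e(\delta)$ be the real number for which $\nu^{-e(\delta)}\delta$ is unitary.
For a finite multiset $\mm$ in $\DD_K$, the product $S(\mm)$ of its members,
taken in decreasing order of $e$, has a unique irreducible quotient $L(\mm)$.
The map $\mm\mapsto L(\mm)$ is a bijection onto the set of irreducible classes.
Define the \emph{weight}
\[
w(\mm)=\sum_{\delta\in\mm}\deg(\delta)\,e(\delta)^2 .
\]
Then, in $R_K$,
\begin{equation}\label{triangular}
S(\mm)=L(\mm)+\bigl(\text{a sum of $L(\nn)$ with $w(\nn)<w(\mm)$}\bigr).
\end{equation}
Indeed, the vector of exponents of each such $\nn$ is strictly dominated by
that of $\mm$ \cite[IV.4.13, XI.2.13]{BW}, and $w$ is the squared Euclidean
norm of this vector. Only finitely many irreducible classes share a cuspidal
support or an infinitesimal character, so \eqref{triangular} can be inverted.
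Thus $R_K$ is the polynomial ring on $\DD_K$.

The \emph{leading part} of a non-zero polynomial is the sum of its terms of
largest weight. The leading part of a product is the product of the leading
parts, and the leading part of $L(\mm)$ is the monomial $S(\mm)$. Hence
\begin{equation}\label{product}
L(\mm)\times L(\nn)\simeq L(\mm+\nn)
\quad\text{whenever the left side is irreducible.}
\end{equation}
For $\tau=L(\mm)$ and $q\geq1$ put
\[
u(\tau,q)=L\bigl(\nu^{\frac{q-1}2}\mm+\nu^{\frac{q-3}2}\mm+\cdots
+\nu^{\frac{1-q}2}\mm\bigr),\qquad u(\tau,0)=1 .
\]

\point{Unitary representations \cite{Be,T1,V,Bar,T4}.}
A product of irreducible unitary representations is irreducible and unitary.
Let $\UU_K$ consist of the \emph{Speh representations} $u(\delta,q)$, with
$\delta\in\DD_K$ unitary and $q\geq1$, and of the products
\[
u(\delta,q;\alpha)=u(\nu^\alpha\delta,q)\times u(\nu^{-\alpha}\delta,q),
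\qquad 0<\alpha<\tfrac12 .
\]
The members of $\UU_K$ are irreducible and unitary. Every irreducible unitary
representation is the product of a unique multiset in $\UU_K$, and it is
generic exactly when $q=1$ in every factor. By \eqref{product}, if $\tau,\tau'$
are generic unitary, then $u(\tau,q)$ is unitary and
\begin{equation}\label{umult}
u(\tau\times\tau',q)\simeq u(\tau,q)\times u(\tau',q).
\end{equation}

\point{The $p$-adic case.}
The members of $\DD_K$ are parametrized by pairs $(\rho,k)$, with $\rho$
irreducible cuspidal and $k\geq1$. Here $\delta(\rho,k)$ is the irreducible
subrepresentation of
$\nu^{\frac{k-1}2}\rho\times\cdots\times\nu^{\frac{1-k}2}\rho$; we put
$\delta(\rho,0)=1$. If $\rho_1,\dots,\rho_t$ are distinct unitary cuspidal
classes and $\tau_j$ is irreducible with cuspidal support in $\nu^{\RR}\rho_j$,
then $\tau_1\times\cdots\times\tau_t$ is irreducible \cite{Z}. A Speh
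representation is not a product of two representations of positive degree
(\cite{T1}; see also \cite[Theorem 1(d)]{Ba}).

\point{The archimedean case.}
The set $\DD_\CC$ consists of the characters of $\CC^\times$. Put
$\theta(z)=z/(z\bar z)^{1/2}$. The set $\DD_\RR$ consists of the characters
$\chi$ of $\RR^\times$ and of the $\chi\eta_k$, $k\geq1$, where $\eta_k$ is the
discrete series representation of $\GL_2(\RR)$ with parameter
$\mathrm{Ind}_{W_\CC}^{W_\RR}\theta^k$. We put $\eta_0=1\times\mathrm{sgn}$.

\subsection{Ends of complementary series.}
To $\delta\in\DD_K$ we attach an irreducible essentially tempered
representation $\delta^\flat$ of twice its degree:
\[
\begin{array}{l|l|l}
K&\delta&\delta^\flat\\ \hline
\text{$p$-adic}&\delta(\rho,k)&\delta(\rho,k+1)\times\delta(\rho,k-1)\\
\CC&\xi&\theta\xi\times\theta^{-1}\xi\\
\RR&\chi\eta_k\ \ (k\geq1)&\chi\eta_{k+1}\times\chi\eta_{k-1}\\
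\RR&\chi&\chi\eta_1
\end{array}
\]
The operation $\flat$ commutes with twisting by characters.

\begin{theorem}\label{ends}
For $\delta\in\DD_K$ and $q\geq1$, the following identity holds in $R_K$:
\[
u(\nu^{1/2}\delta,q)\times u(\nu^{-1/2}\delta,q)
=u(\delta,q+1)\times u(\delta,q-1)+u(\delta^\flat,q).
\]
\end{theorem}

The first line of the table is due to Tadi\'c \cite{T2}; there is a short
combinatorial proof in \cite[Theorem 2(f)]{Ba}. The second and third lines are
in \cite[\S14]{BR}. In the fourth line, the left side is a twist of the
degenerate principal series $|\det|^{1/2}\times|\det|^{-1/2}$ of
$\GL_{2q}(\RR)$. Its two constituents are determined in \cite{Sa,HoL}, and the
larger one is identified with Speh's representation $u(\eta_1,q)$ in \cite{SS}.

\subsection{Twisted characters and parabolic induction.}\label{twisted}
Let $G=\GL_n(F)$ with $d\mid n$, and write $\kappa(g)=\kappa(\det g)$. A
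\emph{pair} $(\pi,A)$ is a representation $\pi$ of $G$ together with an
automorphism $A$ of its space such that $A\circ\kappa\pi(g)=\pi(g)\circ A$ for
all $g$. The distribution
\[
\Theta_\pi^A(f)=\tr(\pi(f)\circ A),\qquad f\in\Cc(G),
\]
is called \emph{a twisted character of $\pi$}. If $\pi$ is irreducible and
$\kappa$-stable, then $A$ exists and is unique up to a scalar. We use two
standard facts. Twisted characters of inequivalent irreducible representations
are linearly independent. They are also locally integrable (Harish-Chandra; see
\cite[2.7]{HL} and \cite[3.6]{H1}), so a linear combination of them is
determined by its restriction to the regular semisimple set $\Greg$.

\begin{lemma}\label{filtration}
Let $(\pi,A)$ be a pair, and choose a maximal chain of $A$-stable
subrepresentations. Then $\Theta_\pi^A$ is the sum of the twisted characters of
those successive quotients which are irreducible, each taken with the operator
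induced by $A$. In particular, only $\kappa$-stable constituents of $\pi$
contribute.
\end{lemma}

\begin{proof}
Traces are additive along the chain, so assume that $\pi$ has no proper
non-zero $A$-stable subrepresentation. Its socle is $A$-stable. Hence $\pi$ is
semisimple and $A$ permutes its isotypic components transitively. If there are
several components, the diagonal blocks of $\pi(f)\circ A$ vanish and
$\Theta_\pi^A=0$. Otherwise $\pi=\pi_0\otimes M$, with $\pi_0$ irreducible and
$\kappa$-stable and $M$ finite-dimensional, and $A=A_0\otimes B$. An
eigenvector of $B$ gives an $A$-stable copy of $\pi_0$, so $\pi$ is
irreducible.
\end{proof}

Given pairs $(\pi_j,A_j)$, $1\leq j\leq t$, let $P=MU$ be the parabolic
subgroup from which $\pi=\pi_1\times\cdots\times\pi_t$ is induced. The formula
\[
(A\varphi)(g)=\kappa(g)\,(A_1\otimes\cdots\otimes A_t)\,\varphi(g)
\]
defines the \emph{product pair} $(\pi,A)$. This product is associative, by
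induction in stages. Write $\pi(f)\circ A$ as an integral operator on the
standard maximal compact subgroup $C$, and integrate its kernel over the
diagonal. This gives the usual descent formula
\begin{equation}\label{descent}
\begin{gathered}
\Theta_\pi^A(f)=
(\Theta_{\pi_1}^{A_1}\otimes\cdots\otimes\Theta_{\pi_t}^{A_t})(f^P),\\
f^P(l)=\mu_P(l)^{1/2}\int_C\int_U\kappa(k)f(k^{-1}luk)\,du\,dk\qquad(l\in M),
\end{gathered}
\end{equation}
where $\mu_P$ is the modulus character. So the product of pairs makes the space
$R^\kappa$ spanned by all twisted characters, in all degrees divisible by $d$,
into an associative algebra. Since $f^P$ has compact support, \eqref{descent}
also shows that $\Theta_\pi^A(f)$ becomes an entire function of
$(s_1,\dots,s_t)$ when $(\pi_j,A_j)$ is replaced by $(\nu^{s_j}\pi_j,A_j)$.

\subsection{Normalization of the intertwining operators.}\label{whittaker}
Fix a non-trivial additive character of $F$, and let $\psi$ be the associated
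generic character of the upper unipotent subgroup of $G$. Let $\Wh(\pi)$ be the
space of $\psi$-Whittaker functionals on $\pi$. The following facts are
classical; see \cite{R,CS} for $p$-adic fields, and \cite[15.6.7]{W} and
\cite{CHM} for archimedean fields.
\begin{itemize}
\item The functor $\Wh$ is exact.
\item If $\pi_1,\dots,\pi_t$ are irreducible and essentially tempered, each
$\Wh(\pi_j)$ is a line $\CC\lambda_j$. The space
$\Wh(\pi_1\times\cdots\times\pi_t)$ is also a line. It has a generator
$\lambda$ which, on functions compactly supported modulo $P$ in the open cell
$Pw_0U'$, is the non-zero functional
\[
\lambda(\varphi)=\int_{U'}(\lambda_1\otimes\cdots\otimes\lambda_t)
(\varphi(w_0u))\,\psi(u)^{-1}\,du .
\]
Here $w_0$ is the permutation matrix reversing the order of the blocks, and
$U'$ is the standard unipotent radical for the reversed blocks.
\end{itemize}
Call a pair $(\pi,A)$ \emph{normalized} if $\Wh(\pi)$ is a line and
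$\lambda\circ A=\lambda$ for $\lambda\in\Wh(\pi)$. An irreducible essentially
tempered $\kappa$-stable representation has exactly one normalized operator,
and this operator is unchanged by a twist by $\nu^s$.

\begin{lemma}\label{normalized}
If the $(\pi_j,A_j)$ are normalized, irreducible and essentially tempered,
their product is normalized, whether or not it is irreducible.
\end{lemma}

\begin{proof}
The functional $\lambda\circ A$ is a multiple of $\lambda$, and the integral
shows that the factor is $\kappa(w_0)$. With $n_j=\deg\pi_j$ we have
$\det w_0=\prod_{i<j}(-1)^{n_in_j}$. This is a $d$-th power because
$d\mid n_j$, so $\kappa(w_0)=1$.
\end{proof}

\subsection{$\kappa$-lifting of tempered representations.}
Embed $H=\GL_m(E)$ in $G=\GL_{md}(F)$, and let $\Delta$ be the transfer factor
of \cite[3.2]{HH}. Functions $f\in\Cc(\Greg)$ and $\phi\in\Cc(H\cap\Greg)$
\emph{match} if
\[
\Delta(\gamma)\,I^G_\kappa(f,\gamma)=I^H(\phi,\gamma)
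\qquad(\gamma\in H\cap\Greg),
\]
where $I^G_\kappa$ and $I^H$ are the normalized $\kappa$-twisted and ordinary
orbital integrals. Every $f\in\Cc(\Greg)$ matches some $\phi$. This is
elementary over any local field, since the support is regular
(cf.\ \cite[3.8]{HH}).

\begin{definition}\label{lift}
Let $\tau$ be an irreducible representation of $H$, and $(\pi,A)$ a pair on $G$
with $\pi$ irreducible. Then $\pi$ is a \emph{$\kappa$-lift} of $\tau$ if there
is $c\in\CC^\times$ with $\Theta_\pi^A(f)=c\,\tr\tau(\phi)$ whenever $f$ and
$\phi$ match.
\end{definition}

\begin{theorem}[{\cite{HH,HL,H1}}]\label{tempered}
There is a bijection $\DD_E/\Gamma\to\DD_F/\langle\kappa\rangle$, written
$\delta\mapsto\sigma$ on representatives, with the following properties.
\begin{enumerate}
\item[(i)] It commutes with twisting by $\nu^s$, $s\in\CC$. Moreover
$e(\sigma)=e(\delta)$, $x(\sigma)=r(\delta)$ and
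$r(\delta)\deg\sigma=d\deg\delta$.
\item[(ii)] If $F$ is $p$-adic and $\rho$ is cuspidal, then $\rho\mapsto\rho'$
with $\rho'$ cuspidal, and $\delta(\rho,k)\mapsto\delta(\rho',k)$ for all
$k\geq1$. For $\CC/\RR$ one has $\chi\circ\mathrm{N}\mapsto\chi$ and
$(\chi\circ\mathrm{N})\theta^{\pm k}\mapsto\chi\eta_k$ for $k\geq1$.
\item[(iii)] If $\delta_1,\dots,\delta_t$ are unitary, of total degree $m$,
then $\wt\sigma_1\times\cdots\times\wt\sigma_t$ is a $\kappa$-lift of
$\delta_1\times\cdots\times\delta_t$. For the normalized operator, the constant
$c=c_m$ does not depend on $t$ or on the $\delta_j$.
\end{enumerate}
\end{theorem}

For $p$-adic $F$, the last sentence is the main result of \cite{HL} and the
rest is in \cite{HH}. The archimedean case is in \cite{H1}. The value of $c_m$,
which we do not need, is computed in \cite{HI}.

\begin{remark}\label{orbits}
Suppose that $\Gamma$ acts on a set $\mathcal A$, that $\langle\kappa\rangle$
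acts on a set $\mathcal B$, and that a bijection
$\mathcal A/\Gamma\to\mathcal B/\langle\kappa\rangle$ is given. Send a finite
multiset in $\mathcal A$ to the sum of the orbits in $\mathcal B$ attached to
its members. A $\kappa$-stable multiset is a sum of orbits in exactly one way.
So the image consists of the $\kappa$-stable multisets, and two multisets have
the same image exactly when their members can be paired off into
$\Gamma$-conjugates.
\end{remark}

Apply this to $\DD_E$ and $\DD_F$. We obtain a map $\mm\mapsto\mm^F$ with
$w(\mm^F)=d\,w(\mm)$. For $\tau=L(\mm)$ we put
\[
\tau^F=L(\mm^F).
\]
Thus $\delta^F=\wt\sigma$, and the $\tau^F$ are all the irreducible
$\kappa$-stable representations. The definitions give
\begin{equation}\label{uF}
u(\tau,q)^F=u(\tau^F,q).
\end{equation}
If $\delta\mapsto\sigma$ and $r=r(\delta)$, we also have
\begin{equation}\label{flat}
(\delta^\flat)^F=
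\sigma^\flat\times\kappa\sigma^\flat\times\cdots\times\kappa^{r-1}\sigma^\flat .
\end{equation}
For $p$-adic $F$ this is immediate from (ii), since $r(\delta(\rho,k))=r(\rho)$
for all $k\geq1$. For $\CC/\RR$ and $\delta=(\chi\circ\mathrm{N})\theta^k$,
both sides equal $\chi\eta_{|k+1|}\times\chi\eta_{|k-1|}$. Here $r=1$ if
$k\neq0$, and $r=2$ if $k=0$.

\subsection{The lifting homomorphism.}
For $\delta\in\DD_E$, let $X_\delta\in R^\kappa$ be the twisted character of
$\delta^F$ for the normalized operator. It depends only on the $\Gamma$-orbit
of $\delta$.

\begin{proposition}\label{ring}
\begin{enumerate}
\item[(i)] The algebra $R^\kappa$ is the commutative polynomial ring on the
$X_\delta$, $\delta\in\DD_E/\Gamma$. We give the monomial
$X_\mm=\prod_{\delta\in\mm}X_\delta$ the weight $w(\mm)$.
\item[(ii)] The representation $\pi=L(\mm)^F$ has a unique twisted character
$[\pi]$ with leading part $X_\mm$. If $\pi,\pi'$ are irreducible and
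$\kappa$-stable and $\pi\times\pi'$ is irreducible, then
$[\pi][\pi']=[\pi\times\pi']$.
\item[(iii)] Let $T:R_E\to R^\kappa$ be the algebra homomorphism with
$T(\delta)=X_\delta$. An irreducible $\pi$ is a $\kappa$-lift of an irreducible
$\tau$ if and only if $T(\tau)$ is a twisted character of $\pi$. In that case
$\pi=\tau^F$ and $T(\tau)=[\tau^F]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta_1,\dots,\delta_t\in\DD_E$ have total degree $m$, and let $f$ and
$\phi$ match. We claim that
\begin{equation}\label{transfer}
(X_{\delta_1}\cdots X_{\delta_t})(f)
=c_m\tr(\delta_1\times\cdots\times\delta_t)(\phi).
\end{equation}
Write $\delta_j=\nu^{s_j}\delta_j^0$ with $\delta_j^0$ unitary. Both sides are
entire in $(s_1,\dots,s_t)$, by \eqref{descent} and its untwisted version. They
agree on $(i\RR)^t$ by Lemma~\ref{normalized} and Theorem~\ref{tempered}(iii),
which proves the claim. The right side does not depend on the order of the
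$\delta_j$. So the $X_\delta$ commute, because elements of $R^\kappa$ are
determined on $\Greg$.

It follows that $X_\mm$ is a twisted character of $S(\mm^F)$. By
Lemma~\ref{filtration} and \eqref{triangular}, it is a twisted character of
$L(\mm)^F$ plus twisted characters of constituents $L(\nn)^F$ with
$w(\nn)<w(\mm)$. By Remark~\ref{orbits}, the monomials correspond bijectively
to the irreducible $\kappa$-stable classes. One twisted character for each such
class gives a basis of $R^\kappa$. The relations just found are triangular,
with finite blocks as in \ref{classif}. Inverting them gives (i) and the first
assertion of (ii). For the second assertion, $[\pi][\pi']$ is a twisted
character of $\pi\times\pi'$ whose leading coefficient is $1$.

By \eqref{transfer} and linearity, $T(\tau)(f)=c_m\tr\tau(\phi)$ for every
$\tau$ of degree $m$ and all matching $f,\phi$. This gives the equivalence in
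(iii). If $\tau=L(\mm)$, then $T(\tau)$ has leading part $X_\mm$, so the last
assertion follows from (ii).
\end{proof}

\section{Extension to cyclic algebras}\label{algebra}

\subsection{Reduction to a field.}
At a place of a number field, one has to replace $E$ by a cyclic $F$-algebra.
Its Galois group lets us identify it with $E_1^h$, where $E_1/F$ is the field
extension defined by $\kappa$. Matching functions and $\kappa$-lifts are
defined as before \cite{HH,HL,H1}. The next lemma is known \cite[3.8]{HL}; we
recall the argument, which applies to every local field.

\begin{lemma}\label{split}
Let $\tau_1,\dots,\tau_h$ be irreducible unitary representations of
$\GL_m(E_1)$. A representation is a $\kappa$-lift of
$\tau_1\otimes\cdots\otimes\tau_h$ for $E/F$ if and only if it is a
$\kappa$-lift of $\tau_1\times\cdots\times\tau_h$ for $E_1/F$.
\end{lemma}

\begin{proof}
The group $H=\GL_m(E_1)^h$ is a Levi subgroup of $H_1=\GL_{mh}(E_1)$. The two
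transfer factors agree on $H\cap\Greg$ up to a constant, because the products
of resultants defining them differ by a constant times a norm from $E_1$
(cf.\ \cite[7.8]{HH}). We may take this constant to be $1$.

Let $f\in\Cc(\Greg)$ match $\phi_1$ on $H_1$, and let $\phi$ be the constant
term of $\phi_1$ on $H$. By descent of orbital integrals, $f$ matches $\phi$.
By descent of characters,
\[
\tr(\tau_1\times\cdots\times\tau_h)(\phi_1)
=\tr(\tau_1\otimes\cdots\otimes\tau_h)(\phi).
\]
By Weyl's integration formula, each side is unchanged if its argument is
replaced by another function matching $f$. So the two lifting identities are
the same.
\end{proof}

\section{Statement of the results}\label{statements}

The statements of this section are due to Fatou and Lemaire \cite[\S6]{FL}.

\subsection{Local results.}
Here $E/F$ is a cyclic extension of local fields, archimedean or not.

\begin{theorem}\label{speh}
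\begin{enumerate}
\item[(i)] Let $\delta\in\DD_E$ be unitary, let $\delta\mapsto\sigma$, and let
$q\geq1$. Then $u=u(\sigma,q)$ satisfies $x(u)=r(\delta)$, and $\wt u$ is a
$\kappa$-lift of $u(\delta,q)$.
\item[(ii)] Let $u$ be a Speh representation of $\GL_n(F)$ and let $r=x(u)$.
Then $d\mid rn$, and $\wt u$ is the $\kappa$-lift of a Speh representation
$u_E$ of $\GL_{rn/d}(E)$ with $r(u_E)=r$. The irreducible representations
(unitary, if $F$ is archimedean\footnote{Over an archimedean field,
\cite[5.4]{FL} defines $\kappa$-lifts for unitary representations only, so
nothing is lost.}) with $\kappa$-lift $\wt u$ are exactly the
$\Gamma$-conjugates of $u_E$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{unitary}
\begin{enumerate}
\item[(i)] If $\tau$ is an irreducible unitary representation of $\GL_m(E)$,
then $\tau^F$ is unitary and is its $\kappa$-lift. It is generic if and only if
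$\tau$ is.
\item[(ii)] Every irreducible unitary $\kappa$-stable representation of
$\GL_{md}(F)$ arises in this way.
\item[(iii)] Write $\tau=\tau_1\times\cdots\times\tau_t$ with
$\tau_j\in\UU_E$. The irreducible unitary representations with $\kappa$-lift
$\tau^F$ are the
${}^{\gamma_1}\tau_1\times\cdots\times{}^{\gamma_t}\tau_t$ with
$\gamma_j\in\Gamma$.
\end{enumerate}
\end{theorem}

\subsection{Global results.}
Let $\bE/\bF$ and $\KK$ be as in \ref{notation}. Discrete automorphic
representations are understood to be unitary, and a product of such
representations is called \emph{induced from discrete}. Let $\Pi$ on
$\GL_m(\AEE)$ and $\pi$ on $\GL_{md}(\AF)$ be induced from discrete. We say
that $\pi$ is a \emph{$\KK$-lift} of $\Pi$ if $\pi_v$ is a $\KK_v$-lift of
$\Pi_v$ at \emph{every} place $v$ of $\bF$.

\begin{theorem}\label{global}
\begin{enumerate}
\item[(i)] Let $\Pi$ be a discrete automorphic representation of
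$\GL_m(\AEE)$, and let $r=r(\Pi)$. There is a discrete automorphic
representation $\Sigma$ of $\GL_{md/r}(\AF)$, with $x(\Sigma)=r$, such that
$\wt\Sigma$ is a $\KK$-lift of $\Pi$. It is unique up to twisting by powers of
$\KK$, and it is cuspidal if and only if $\Pi$ is.
\item[(ii)] Let $\Sigma$ be a discrete automorphic representation of
$\GL_n(\AF)$, and let $r=x(\Sigma)$. Then $d\mid rn$, and the discrete
representations $\Pi$ of $\GL_{rn/d}(\AEE)$ with $\KK$-lift $\wt\Sigma$ form
exactly one $\Gamma$-orbit. They satisfy $r(\Pi)=r$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{induced}
Let $\Pi_1,\dots,\Pi_t$ be discrete, with $\KK$-lifts
$\wt\Sigma_1,\dots,\wt\Sigma_t$.
\begin{enumerate}
\item[(i)] The product $\wt\Sigma_1\times\cdots\times\wt\Sigma_t$ is the
$\KK$-lift of $\Pi_1\times\cdots\times\Pi_t$.
\item[(ii)] Every $\KK$-stable representation induced from discrete arises in
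this way.
\item[(iii)] The representations induced from discrete with this $\KK$-lift are
the ${}^{\gamma_1}\Pi_1\times\cdots\times{}^{\gamma_t}\Pi_t$ with
$\gamma_j\in\Gamma$.
\end{enumerate}
\end{corollary}

\section{Proof of the results of Section \ref{statements}}\label{proofs}

The local statements are trivial for $d=1$. In \ref{main}--\ref{proofspeh} we
therefore assume that $F$ is $p$-adic or that $E/F=\CC/\RR$.

\subsection{$\kappa$-lifting of Speh representations.}\label{main}
The following proposition is the main step.

\begin{proposition}\label{key}
For all $\delta\in\DD_E$ and $q\geq0$, one has
$T(u(\delta,q))=[u(\delta,q)^F]$.
\end{proposition}

\begin{proof}
For $q=0$ and $q=1$ this holds by definition. Let $q\geq1$, and assume the
statement at $q-1$ and at $q$ for every member of $\DD_E$. Fix
$\delta\mapsto\sigma$ and put
\[
r=r(\delta),\qquad u_j=u(\delta,j),\qquad \pi_j=u_j^F,\qquad
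Z=u(\delta^\flat,q)^F .
\]
The $\kappa^iu(\sigma,j)$ and the $\kappa^iu(\sigma^\flat,q)$ all become
unitary after the same twist $\nu^{-e(\delta)}$. So any product of them is
irreducible. By \eqref{umult}, \eqref{uF} and \eqref{flat},
\[
\pi_j=\prod_{i\in\ZZ/r\ZZ}\kappa^iu(\sigma,j),\qquad
Z=\prod_{i\in\ZZ/r\ZZ}\kappa^iu(\sigma^\flat,q).
\]
We compute in two ways the element
\[
\Theta=T\bigl(u(\nu^{1/2}\delta,q)\bigr)\;T\bigl(u(\nu^{-1/2}\delta,q)\bigr)
\in R^\kappa .
\]

\point{Over $E$.}
Write $\delta^\flat=\delta^+\times\delta^-$ as in the table. (If $E$ is
$p$-adic and $\delta$ is cuspidal, the factor $\delta^-$ is absent.) Then
$u(\delta^\flat,q)=u(\delta^+,q)\times u(\delta^-,q)$ and
$Z=u(\delta^+,q)^F\times u(\delta^-,q)^F$. The induction hypothesis for
$\delta^\pm$ and Proposition~\ref{ring}(ii) give $T(u(\delta^\flat,q))=[Z]$.
Applying $T$ to Theorem~\ref{ends}, we obtain
\begin{equation}\label{sideE}
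\Theta=T(u_{q+1})\,[\pi_{q-1}]+[Z].
\end{equation}

\point{Over $F$.}
By the induction hypothesis, $\Theta$ is a twisted character of
$V=\nu^{1/2}\pi_q\times\nu^{-1/2}\pi_q$. Put
$Y=u(\sigma,q+1)\times u(\sigma,q-1)$ and $Y'=u(\sigma^\flat,q)$.
Theorem~\ref{ends} for $\sigma$ gives, in $R_F$,
\[
V=\prod_{i\in\ZZ/r\ZZ}\kappa^i(Y+Y')=\sum_{I\subset\ZZ/r\ZZ}V_I,
\qquad
V_I=\prod_{i\in I}\kappa^iY\times\prod_{i\notin I}\kappa^iY' .
\]
Each $V_I$ is irreducible. The $\kappa^i\sigma$, $i\in\ZZ/r\ZZ$, are distinct,
and $\nu^{q/2}\kappa^i\sigma$ belongs to the Langlands multiset of $V_I$ if and
only if $i\in I$. So the $V_I$ are pairwise inequivalent. Since
$\kappa V_I\simeq V_{I+1}$, only two of them are $\kappa$-stable, namely
$V_{\ZZ/r\ZZ}=\pi_{q+1}\times\pi_{q-1}$ and $V_\emptyset=Z$. By
Lemma~\ref{filtration} there are $a,b\in\CC$ with
\begin{equation}\label{sideF}
\Theta=a\,[\pi_{q+1}]\,[\pi_{q-1}]+b\,[Z].
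\end{equation}
Subtracting \eqref{sideF} from \eqref{sideE} gives
\begin{equation}\label{difference}
[\pi_{q-1}]\,\bigl(T(u_{q+1})-a[\pi_{q+1}]\bigr)=(b-1)\,[Z].
\end{equation}

\point{The equality $b=1$ for $q\geq2$.}
Suppose that $b\neq1$, and take leading parts in \eqref{difference}. The
variable $X_{\nu^{(q-2)/2}\delta}$ divides the leading monomial of
$[\pi_{q-1}]$, hence also that of $[Z]$. The latter is a product of variables
$X_{\nu^s\delta^\pm}$. So $\delta$ is $\Gamma$-conjugate to some
$\nu^s\delta^\pm$ with $s\in\RR$. This is impossible. If $E$ is $p$-adic, the
degrees differ. If $E=\CC$, the two characters take opposite values at $-1$.

\point{The equality $b=1$ for $q=1$.}
Here $\Theta=X_{\nu^{1/2}\delta}X_{\nu^{-1/2}\delta}$. By
Lemma~\ref{normalized}, it is the twisted character of a normalized pair
$(V,A)$. The term $b[Z]$ is the twisted character of $Z$ for the operator that
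$A$ induces on this subquotient. Since $\Wh$ is exact, $\Wh(Z)$ is a
subquotient of $\Wh(V)$, compatibly with $A$. Now $Z=(\delta^\flat)^F$ is
essentially tempered, so $\Wh(Z)$ is a line and the induced operator is the
normalized one. By Lemma~\ref{normalized} again, the corresponding twisted
character is $X_{\delta^+}X_{\delta^-}=[Z]$. Thus $b=1$.

\smallskip
Since $R^\kappa$ is a domain, \eqref{difference} now gives
$T(u_{q+1})=a[\pi_{q+1}]$. Comparing leading parts gives $a=1$.
\end{proof}

\begin{remark}
The example closing \cite[2.4]{FL} states that, for $m=d=2$, a certain twist
$\tau$ of the trivial representation is not lifted by $\tau^F$. This conflicts
with Proposition~\ref{key}, and equally with the main theorem of \cite{FL}. The
example tests the ordinary character of $\tau^F$ on elliptic elements, whereas
Definition~\ref{lift} involves the twisted character.
\end{remark}

\subsection{Theorem \ref{unitary} (local).}\label{proofunitary}
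The rules $u(\delta,q)\mapsto u(\sigma,q)$ and
$u(\delta,q;\alpha)\mapsto u(\sigma,q;\alpha)$ define a bijection
$\UU_E/\Gamma\to\UU_F/\langle\kappa\rangle$. By uniqueness of Langlands
multisets, these representations have the same stabilizers as $\delta$ and
$\sigma$ respectively. Let $\tau=\tau_1\times\cdots\times\tau_t$ with
$\tau_j\in\UU_E$, and let $\tau_j\mapsto\tau_j'$. The product
$\wt{\tau_1'}\times\cdots\times\wt{\tau_t'}$ is irreducible and unitary, so
\eqref{product} gives
\begin{equation}\label{tauF}
\tau^F=\wt{\tau_1'}\times\cdots\times\wt{\tau_t'} .
\end{equation}
In particular, $\tau\mapsto\tau^F$ preserves unitarity and commutes with
products of unitary representations. The same integers $q$ occur in $\tau$ and
in $\tau^F$, so one is generic if and only if the other is.

Now $\tau$ is a product of representations $u(\delta,q)$ with
$\delta\in\DD_E$. By \eqref{tauF}, the product of the corresponding
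$u(\delta,q)^F$ is $\tau^F$. So Proposition~\ref{key} shows that $T(\tau)$ is a
twisted character of $\tau^F$, and Proposition~\ref{ring}(iii) gives (i). Parts
(ii) and (iii) follow from \eqref{tauF} and Remark~\ref{orbits}, applied to
$\UU_E$ and $\UU_F$. \qed

\subsection{Theorem \ref{speh} (local).}\label{proofspeh}
Everything follows from \ref{proofunitary} and Theorem~\ref{tempered}(i),
except that for $p$-adic $F$ we must exclude non-unitary members of the fibre.

Let $u_E=u(\delta,q)$, with $\delta=\delta(\rho,k)$ and $\rho$ unitary. Let
$\tau=L(\mm)$ have the same $\kappa$-lift as $u_E$. By
Proposition~\ref{ring}(iii), $\tau^F=u_E^F$ and $T(\tau)=T(u_E)$. The first
equality says that $\mm$ is obtained from the multiset of $u_E$ by conjugating
its members separately. Group them by cuspidal support. This gives
$\mm=\sum_{j=1}^t{}^{\gamma_j}\nn_j$, where the $\nn_j$ are non-empty, their sum
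is the multiset of $u_E$, and the ${}^{\gamma_j}\rho$ are distinct. By
\ref{classif}, $\tau=\prod_j{}^{\gamma_j}L(\nn_j)$. Since $T$ is
$\Gamma$-invariant,
\[
T\bigl(L(\nn_1)\times\cdots\times L(\nn_t)\bigr)=T(\tau)=T(u_E).
\]
The product on the left and $u_E$ both lie in the subalgebra generated by the
$\delta(\nu^s\rho,l)$, with $s\in\RR$ and $l\geq1$. No two of these generators
are $\Gamma$-conjugate, so $T$ is injective on this subalgebra. Hence
$u_E=L(\nn_1)\times\cdots\times L(\nn_t)$. A Speh representation is not a
proper product, so $t=1$ and $\tau={}^{\gamma_1}u_E$. \qed

\subsection{Theorem \ref{global} and Corollary \ref{induced} (global).}
We quote three results.
\begin{enumerate}
\item[(a)] (M\oe glin--Waldspurger \cite{MW1}.) The discrete representations
are parametrized by pairs $(\Lambda,q)$, with $\Lambda$ unitary cuspidal and
$q\geq1$. The representation $u(\Lambda,q)$ attached to such a pair is the
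irreducible quotient of
$\nu^{\frac{q-1}2}\Lambda\times\cdots\times\nu^{\frac{1-q}2}\Lambda$. At each
place $v$, the component $\Lambda_v$ is generic unitary and
$u(\Lambda,q)_v=u(\Lambda_v,q)$.
\item[(b)] (Jacquet--Shalika \cite[Theorem 4.4]{JS}, together with (a).) A
representation induced from discrete determines the multiset of its discrete
factors.
\item[(c)] (Henniart \cite{H2}.) There is a bijection $\Lambda\mapsto\beta$
from the $\Gamma$-orbits of unitary cuspidal representations over $\bE$ to the
$\langle\KK\rangle$-orbits of unitary cuspidal representations over $\bF$, such
that $x(\beta)=r(\Lambda)$ and $\wt\beta$ is a $\KK$-lift of
$\Lambda$.\footnote{At the infinite places this can also be read off from
\cite{H1} and base change. The representation $\wt\beta$ has
$\prod_{\gamma\in\Gamma}{}^\gamma\Lambda$ as a weak base change, hence as a
strong one \cite[ch.~3, Theorem 5.1]{AC}, and a $\mathrm{sgn}$-stable parameter
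of $W_\RR$ is determined by its restriction to $W_\CC$.}
\end{enumerate}
By (a) and (c), the rule
\[
\Pi=u(\Lambda,q)\longmapsto\Sigma=u(\beta,q)
\]
is a bijection from $\Gamma$-orbits of discrete representations over $\bE$ to
$\langle\KK\rangle$-orbits of discrete representations over $\bF$. It satisfies
$x(\Sigma)=r(\Pi)$ and $r(\Pi)\deg\Sigma=d\deg\Pi$. Each of $\Pi$ and $\Sigma$
is cuspidal exactly when $q=1$.

Fix a place $v$ of $\bF$. Identify the fields $\bE_y$, $y\mid v$, as in
Section~\ref{algebra}, and form the generic unitary representation
$\tau=\prod_{y\mid v}\Lambda_y$. By (c), Lemma~\ref{split} and
Proposition~\ref{ring}(iii), we have $\tau^F=(\wt\beta)_v$. By \eqref{umult},
$\prod_{y\mid v}\Pi_y=u(\tau,q)$. By Theorem~\ref{unitary}, this unitary
representation has the $\KK_v$-lift
\[
u(\tau,q)^F=u\bigl((\wt\beta)_v,q\bigr)
=\prod_{i=0}^{r(\Pi)-1}\KK_v^i\,u(\beta_v,q)=(\wt\Sigma)_v ,
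\]
where we used \eqref{uF} and \eqref{umult}. By Lemma~\ref{split},
$(\wt\Sigma)_v$ is a $\KK_v$-lift of $\Pi_v$. So $\wt\Sigma$ is a $\KK$-lift of
$\Pi$.

Local lifts are unique, and they commute with products of unitary
representations by \eqref{tauF}. With Lemma~\ref{split}, this gives
Corollary~\ref{induced}(i). By (b), the lifting map on representations induced
from discrete is therefore the map of Remark~\ref{orbits} for the bijection
$\Pi\mapsto\Sigma$. That remark gives the remaining assertions on uniqueness,
image and fibres, in both the theorem and the corollary. \qed

\end{document}
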